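\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\w{\mathcal W}
\def\E{\mathcal E}
\def\U{\mathcal U}
\def\Id{\mathrm{Id}}
\def\e{\varepsilon}
\def\Ci{C^\infty}

\begin{document}

\title[Center foliation rigidity without normal forms]{Center foliation rigidity on tori\\ without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a partially hyperbolic toral automorphism, diagonalizable over $\C$ and with dense center leaves. Gogolev, Kalinin, and Sadovskaya proved that a $C^1$-small perturbation of $L$ with smooth center foliation is smoothly leaf conjugate to $L$. We give a short elementary proof, in which one a priori Sobolev estimate replaces the theory of normal forms. It also shows that diagonalizability is not needed. By a similar estimate we reprove their theorem on smoothness of bi-H\"older conjugacies, without assuming that volume is preserved.
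\end{abstract}

\maketitle

\section{Introduction and statements of results}

A partially hyperbolic toral automorphism is stable under perturbation in a weak sense: the center foliation persists, and so does the dynamics on the space of its leaves \cite{HPS}. The homeomorphism which matches the two center foliations is usually not differentiable. For automorphisms with two-dimensional center, perturbations were analyzed by Rodriguez Hertz \cite{RH} and by Avila and Viana \cite{AV}. Gogolev, Kalinin, and Sadovskaya \cite{GKS} discovered that, in any dimension, a smooth center foliation with dense leaves forces the matching to be smooth. The purpose of this paper is to derive this from calculus.

\vskip.1cm
Let $L\in SL(d,\Z)$ act on $\T^d=\R^d/\Z^d$. We write $\R^d=E^s\oplus E^c\oplus E^u$ for the invariant splitting according to whether the modulus of an eigenvalue is smaller than, equal to, or larger than one, and $W^s,W^c,W^u$ for the linear foliations. We call $L$ {\em partially hyperbolic} if all three summands are non-zero. A $\Ci$ diffeomorphism $f$ which is $C^1$ close to $L$ has an invariant splitting $\E^s\oplus\E^c\oplus\E^u$, which tends uniformly to the linear one as $f\to L$ in $C^1$. These bundles, as well as $\E^{cs}=\E^c\oplus\E^s$ and $\E^{cu}=\E^c\oplus\E^u$, are tangent to invariant foliations $\w^s,\w^c,\w^u,\w^{cs},\w^{cu}$ \cite{HPS}. A foliation is $C^r$ if it has an atlas of $C^r$ foliation charts. A {\em leaf conjugacy} is a homeomorphism $h$ of $\T^d$ which takes each leaf of $\w^c$ homeomorphically onto a leaf of $W^c$ and satisfies $h(f(x))\in W^c(L(h(x)))$ for all $x$.

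Our main goal is a new proof of \cite[Theorem 1.1]{GKS}.

\begin{theorem}[Smooth leaf conjugacy]\label{leaf}
Suppose that a partially hyperbolic automorphism $L$ of $\,\T^d$ is diagonalizable over $\C$ and that the leaves of $W^c$ are dense. Then every $\Ci$ diffeomorphism $f$ which is sufficiently $C^1$ close to $L$ and has a $\Ci$ center foliation admits a leaf conjugacy to $L$ that is a $\Ci$ diffeomorphism.
\end{theorem}

\begin{remark}
The theorem remains true if $L$ is not diagonalizable. The few additional lines are given in Remark \ref{Jordan}.
\end{remark}

The method also applies to true conjugacies. Let $\rho^*_{\min}$ and $\rho^*_{\max}$ be the extreme moduli of the eigenvalues of $L$ on $E^*$, and put
$$
r(L)=\max\left\{\frac{\log\rho^s_{\min}}{\log\rho^s_{\max}},\ \frac{\log\rho^u_{\max}}{\log\rho^u_{\min}}\right\}\ge1 .
$$

\begin{theorem}[Smoothness of bi-H\"older conjugacy]\label{conj}
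Let $L$ be as in Theorem \ref{leaf} and ergodic, and fix $r>r(L)$. Suppose that a $\Ci$ diffeomorphism $f$ is sufficiently $C^1$ close to $L$ and that $\w^c$ is $C^r$. Then every bi-H\"older homeomorphism $g$ with $g\circ f=L\circ g$ is a $\Ci$ diffeomorphism.
\end{theorem}

For volume-preserving $f$ this is \cite[Theorem 1.3 and Remark 1.6]{GKS}. Both theorems cover all irreducible ergodic $L$ with $E^c\ne0$. We do not consider the low regularity variants indicated in \cite[Remarks 1.2 and 1.4]{GKS}.

\vskip.1cm
The proof of Theorem \ref{leaf} in \cite{GKS} rests on non-stationary normal forms for contractions, the description of their centralizers \cite{GK,Gu}, and their homogeneous structure along leaves \cite{KS16}. These are applied to an auxiliary extension of the suspension flow, so as to place all limits of center holonomies in one Lie group. Smoothness is obtained along $\w^s$ and $\w^u$ separately and then assembled as in Journ\'e's lemma \cite{J}. Later, Kalinin and Sadovskaya \cite{KS25} extended the relation between holonomies and normal forms to contracting foliations. In a related direction, Kalinin, Sadovskaya, and Wang \cite{KSW} showed, under a weak irreducibility assumption, that a $C^{1+\text{H\"older}}$ conjugacy to an ergodic automorphism is $\Ci$.

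Our proof of Theorem \ref{leaf} uses none of these results, nor the foliations $\w^s$ and $\w^u$. Its analytic tools are the chain rule and the Parseval, Gagliardo--Nirenberg, and Sobolev inequalities. We keep from \cite{GKS} the choice of the leaf conjugacy, which goes back to Franks \cite{F}, and the plan of exploiting holonomies conjugate to a dense set of translations, which has its origin in \cite{KtSp,FKSp11}. The new step is a direct bound for all derivatives of these holonomies, Proposition \ref{bound}. Its ingredients are familiar in other settings. The gain that high derivatives receive from a contraction underlies the bootstrap of de la Llave \cite{dlL} and the Sobolev estimates of Baladi and Tsujii \cite{BT}, and microlocal versions of it serve as substitutes for Journ\'e's lemma \cite{GL,GGP}. Nonlinear terms are interpolated as in Moser \cite{Mo}, and absorbed using small oscillation as in elliptic regularity theory. The final averaging is Herman's \cite{He}; Wilkinson and Xue \cite{WX} used it for abelian-by-cyclic actions on tori.

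\vskip.2cm
\noindent{\bf Structure of the paper.} Section \ref{calculus} contains two calculus lemmas, and Section \ref{Pleaf} proves Theorem \ref{leaf}. Theorem \ref{conj} is proved in Section \ref{Pconj}, which is not needed for Theorem \ref{leaf}.

\section{Estimates for compositions}\label{calculus}

We write $|D^jp|$ for the pointwise norm of the $j$th derivative of $p$ as a multilinear map. Fix an integer $\ell\ge2$. The derivatives of order less than $\ell$ will be controlled by the function
$$
Q(p)=1+\sum_{j=1}^{\ell-1}|D^jp|^{\ell/j}.
$$

\begin{lemma}\label{chain}
Let $q(t)=\Theta(t,p(\gamma(t)))$, where $\Theta=\Theta(t,y)$, $p$, and $\gamma$ are smooth. Then at each point
$$
|D^\ell q|\le |D_y\Theta|\,|D\gamma|^\ell\,\big(|D^\ell p|\circ\gamma\big)+C\,Q(p)\circ\gamma,
$$
where $C$ depends only on $\ell$ and on bounds for the derivatives of $\Theta$ and $\gamma$ of orders $1,\dots,\ell$ at the corresponding points.
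\end{lemma}

\begin{proof}
In the chain rule, $D^\ell p$ occurs only in the term $D_y\Theta\cdot D^\ell p\,(D\gamma,\dots,D\gamma)$. Every other term is at most a constant times a product $\prod_i|D^{j_i}p|$ with $1\le j_i<\ell$ and $\sum j_i\le\ell$. This product is at most $Q(p)$, because $|D^jp|\le Q(p)^{j/\ell}$ and $Q(p)\ge1$.
\end{proof}

In the next lemma, either the domain is $\T^d$ and $\|\cdot\|$ is the $L^2$ norm, or the domain is a closed ball and $\|\cdot\|$ is the supremum norm. Only the first case is needed for Theorem \ref{leaf}. In both cases smooth maps $u$ satisfy the Gagliardo--Nirenberg inequality \cite{N}
\begin{equation}\label{GN}
\big\|\,|D^ju|^{\ell/j}\big\|\le C\,\|u\|_{C^0}^{\,\ell/j-1}\big(\|D^\ell u\|+\|u\|_{C^0}\big),\qquad 1\le j<\ell .
\end{equation}
On a ball this is the usual convexity of $C^j$ norms. On the torus it follows from the relation $a_j^2\le Ca_{j-1}a_{j+1}$ for $a_j=\|D^ju\|_{L^{2\ell/j}}$, which is one integration by parts followed by H\"older's inequality; see \cite[Section 12]{Ha}.

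\begin{lemma}\label{absorb}
Let $\U$ be a bounded equicontinuous family of maps into $\R^d$. For every $\e>0$ there are $\eta>0$ and $C_\e$ such that each smooth $u$ within $C^0$ distance $\eta$ of a member of $\,\U$ satisfies
$$
\|Q(u)\|\le\e\,\|D^\ell u\|+C_\e .
$$
\end{lemma}

\begin{proof}
Let $\eta<1/2$. By the Arzel\`a--Ascoli theorem there is a finite set of smooth maps such that each $u$ in question is within $2\eta$ of some $w$ in this set. We apply \eqref{GN} to $u-w$. The derivatives of $w$ are bounded in terms of $\eta$, and $\ell/j-1\ge1/\ell$, so
$$
\|Q(u)\|\le C\eta^{1/\ell}\,\|D^\ell u\|+C(\eta)
$$
with the first constant independent of $\eta$. Now take $\eta$ small.
\end{proof}

\section{Proof of Theorem \ref{leaf}}\label{Pleaf}

\subsection{Outline of the proof}
We write down a continuous leaf conjugacy $h$ and use it to pull back the translations by $v\in E^c$. This gives an equicontinuous family of smooth maps $\psi_v$. In each of $d$ fixed directions, the $\ell$th derivative of $\psi_v$ is a small multiple of the $\ell$th derivative of another member of the family, up to terms which Lemma \ref{absorb} absorbs. Hence the family is bounded in $\Ci$, and averaging over its closure recovers $h$.

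We use an inner product on $\R^d$ for which $L$ is a normal operator. Then the splitting is orthogonal, $L|_{E^c}$ is an isometry, and
$$
\lambda=\max\{\|L|_{E^s}\|,\,\|L^{-1}|_{E^u}\|\}<1 .
$$
Subscripts $s,c,u,cs$ denote components in this splitting. We fix an orthonormal basis, each vector of which lies in $E^s$, $E^c$, or $E^u$. Maps of the torus are lifted to $\R^d$ without change of notation, and $\Z^d$-periodic maps are viewed as functions on $\T^d$. Thus $f^m-L^m$ is periodic for all $m\in\Z$.

Choose $k\ge1$ with $\lambda^k<1/d$, and $\delta>0$ with $\mu:=1+2\delta<\lambda^{-1}-2\delta$. We take $f$ so close to $L$ that the following hold everywhere.
\begin{itemize}
\item[(a)] $\|Df^{\pm1}-L^{\pm1}\|\le\delta$, \ $\|Df|_{\E^{cs}}\|\le\mu$, \ and \ $\|Df^{-1}|_{\E^{cu}}\|\le\mu$.
\item[(b)] $\|Df^k|_{E^s}\|\le1/d$ \ and \ $\|Df^{-k}|_{E^u}\|\le1/d$.
\item[(c)] For $v\in E^c$ there is a unique vector $X_v(x)\in\E^c(x)$ with center component $v$, and $|X_v(x)-v|\le|v|/d$.
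\end{itemize}
Note that (b) concerns the constant subspaces $E^s$ and $E^u$.

\subsection{The leaf conjugacy}
Define $h=h_s+h_c+h_u$ by
\begin{equation}\label{hdef}
h_s(x)=\lim_{n\to\infty}L^n(f^{-n}x)_s,\qquad h_c(x)=x_c,\qquad h_u(x)=\lim_{n\to\infty}L^{-n}(f^nx)_u .
\end{equation}
Consecutive terms of either sequence differ by a periodic function of size $O(\lambda^n)$. Hence $h=\Id+H$ with $H$ continuous and periodic. The definition gives, for $m\in\Z$,
\begin{equation}\label{drift}
h\circ f^m=L^m\circ h+w_m,\quad\text{where }\, w_m=(f^m-L^m)_c\in\Ci(\T^d,E^c).
\end{equation}

\begin{lemma}\label{homeo}
The map $h$ is a homeomorphism. The component $h_u$ is constant on curves tangent to $\E^{cs}$, and $h_s$ is constant on curves tangent to $\E^{cu}$.
\end{lemma}

\begin{proof}
If $x$ and $y$ are joined by a curve tangent to $\E^{cs}$, then $|f^nx-f^ny|=O(\mu^n)$ by (a). Since $\lambda\mu<1$, we get $h_u(x)=h_u(y)$. The statement about $h_s$ is symmetric.

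Suppose that $h(x)=h(y)$ and let $z_n=f^nx-f^ny$. Then $(z_0)_c=0$. By \eqref{drift} and the boundedness of $H$, the sequences $(z_n)_s$ and $(z_n)_u$ are bounded. Reversing time if necessary, we may assume that $z_0$ lies in the cone $|z_{cs}|\le|z_u|$. Whenever $z_n$ lies in this cone, (a) gives $|z_{n+1}-Lz_n|\le\sqrt2\,\delta\,|(z_n)_u|$, and so
$$
|(z_{n+1})_{cs}|\le\mu\,|(z_n)_u|,\qquad |(z_{n+1})_u|\ge(\lambda^{-1}-2\delta)\,|(z_n)_u| .
$$
Thus $z_n$ stays in the cone for $n\ge0$, and $(z_n)_u$ is unbounded unless $z_0=0$. Therefore $h$ is injective on $\R^d$, and hence on $\T^d$. By invariance of domain it is a homeomorphism.
\end{proof}

For $v\in\R^d$ we set
\begin{equation}\label{psi}
\psi_v(x)=h^{-1}(h(x)+v),\qquad u_v=\psi_v-\Id-v=H-H\circ\psi_v .
\end{equation}
The function $u_v\in C^0(\T^d,\R^d)$ depends continuously on $v$, and only on its class in $\T^d$. So the family $\{u_v\}$ is bounded and equicontinuous.

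Let $v\in E^c$. Since $\w^c$ is smooth, so is the vector field $X_v$. Along its orbits $h_s$ and $h_u$ are constant, while $h_c$ moves with velocity $v$. Hence $\psi_v$ is the time-one map of $X_v$, and $\psi_v(x)$ is a smooth function of $(v,x)\in E^c\times\R^d$. Moreover,
$$
\w^c(x)\subset h^{-1}(h(x)+E^c)=\{\psi_v(x):v\in E^c\}\subset\w^c(x).
$$
Together with \eqref{drift}, this shows that $h$ is a leaf conjugacy.

\subsection{Uniform smoothness of the center translations}

\begin{proposition}\label{bound}
The family $\{u_v:v\in E^c\}$ is bounded in $C^\ell(\T^d,\R^d)$ for every $\ell$.
\end{proposition}

\begin{proof}
By \eqref{drift}, the map $\phi_m=h^{-1}\circ L^m\circ h$ is given by $\phi_m(x)=\psi_{-w_m(x)}(f^mx)$, so it is smooth. For $v\in E^c$ we have
\begin{equation}\label{renorm}
\psi_v(x)=\phi_{-m}\circ\psi_{-w_m(x)}\circ\psi_{L^mv}\,(f^mx),
\end{equation}
since $h$ sends both sides to $h(x)+v$. It follows that for each basis vector $e$ and each $x$ we can write
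\begin{equation}\label{line}
\psi_v(x+te)=\Theta\big(t,\,\psi_{L^mv}(\gamma(t))\big),\qquad \gamma(0)=f^mx,\quad|\gamma'(0)|\le1/d .
\end{equation}
Indeed, if $e\in E^s$ or $e\in E^u$, we use \eqref{renorm} and (b), with $m=k$ or $m=-k$ respectively, and
$$
\gamma(t)=f^m(x+te),\qquad \Theta(t,y)=\phi_{-m}\big(\psi_{-w_m(x+te)}(y)\big).
$$
If $e\in E^c$, we use that $\psi_v$ commutes with $\psi_{te}$, and take $m=0$ and
$$
\gamma(t)=\psi_{-te}(x+te),\qquad\Theta(t,y)=\psi_{te}(y).
$$
In this case $\gamma'(0)=e-X_e(x)$, and (c) applies.

The maps $\gamma$ and $\Theta$ do not depend on $v$. At $t=0$ their derivatives of each positive order are continuous and periodic in $x$ and $y$, and hence bounded. Also, for $\ell\ge2$ we have $D^\ell\psi_v=D^\ell u_v$ and $Q(\psi_v)\le2^\ell Q(u_v)$. We apply Lemma \ref{chain} to \eqref{line} at $t=0$, take $L^2$ norms in $x$, and change variables by $f^m$. This gives
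\begin{equation}\label{direction}
\|\partial_e^\ell u_v\|\le A\,d^{-\ell}\,\|D^\ell u_{L^mv}\|+C\,\|Q(u_{L^mv})\| .
\end{equation}
Here $C$ is independent of $v$. The constant $A$ involves only $D_y\Theta$ and the Jacobian of $f^m$, so it is independent of both $v$ and $\ell$.

Every $\xi\in\R^d$ satisfies $|\xi|^{2\ell}\le d^{\,\ell}\sum_e\langle\xi,e\rangle^{2\ell}$, where the sum is over our basis. By Parseval's identity,
\begin{equation}\label{Parseval}
\|D^\ell u\|\le d^{\,\ell/2}\sum_e\|\partial_e^\ell u\|\quad\text{for all }u\in\Ci(\T^d,\R^d).
\end{equation}

Now fix $R>0$ and let
$$
M=\sup\,\{\|D^\ell u_v\|:\ v\in E^c,\ |v|\le R\}.
$$
This number is finite since $u_v(x)$ is smooth in $(v,x)$. As $|L^mv|=|v|$, we can combine \eqref{direction}, \eqref{Parseval}, and Lemma \ref{absorb} to obtain
$$
M\le A\,d^{\,1-\ell/2}M+C'(\e M+C_\e),
$$
where $C'$ is independent of $\e$, and no constant depends on $R$. For every large $\ell$ we have $A\,d^{\,1-\ell/2}\le1/4$, and the choice $\e=1/(4C')$ yields $M\le2C'C_\e$. Since $R$ is arbitrary and $\{u_v\}$ is bounded in $C^0$, the family is bounded in every Sobolev space. The Sobolev embedding theorem finishes the proof.
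\end{proof}

\subsection{Smoothness of the leaf conjugacy}\label{average}
Since $E^c$ is dense in $\T^d$, every $u_v$ with $v\in\R^d$ is a uniform limit of functions from Proposition \ref{bound}. Hence all $u_v$ are smooth, with $C^\ell$ bounds independent of $v$. Integrating \eqref{psi} with respect to $v$, we find that
$$
H(x)=\int_{\T^d}u_v(x)\,dv+\int_{\T^d}H(h^{-1}(y))\,dy .
$$
The last term is a constant, so $h$ is $\Ci$. The maps $\psi_v$, $v\in\R^d$, now form a transitive group of diffeomorphisms, and the relation $h\circ\psi_v=h+v$ shows that $Dh$ has constant rank. As $h$ is onto, this rank is $d$ by Sard's theorem. Thus $h$ is a $\Ci$ diffeomorphism, and Theorem \ref{leaf} is proved. \qed

\begin{remark}\label{Jordan}
Suppose that $L$ is not diagonalizable. Choose an inner product for which the splitting is orthogonal, $\lambda<1$, and $\|L^{\pm1}|_{E^c}\|\le1+\delta/2$. The only step affected is the definition of $M$, where we need an $L$-invariant set of vectors $v$ on which $\|D^\ell u_v\|$ is bounded. Take invariant subspaces $0=V_0\subset\dots\subset V_n=E^c$ such that $L$ preserves a norm on each $V_i/V_{i-1}$. Assume that Proposition \ref{bound} holds for $v\in V_{i-1}$. The set of $v\in V_i$ whose class in $V_i/V_{i-1}$ has norm at most $R$ is $L$-invariant. The supremum $M$ over it is finite because $\psi_{v+v'}=\psi_v\circ\psi_{v'}$. So the same estimate proves the proposition for $v\in V_i$, and by induction for $v\in E^c$.
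\end{remark}

\section{Proof of Theorem \ref{conj}}\label{Pconj}

\subsection{Outline of the proof}
The holonomies are now only $C^r$. We therefore apply the estimates of Section \ref{calculus} to smooth approximations of them on stable and unstable leaves, and deduce that the map $h$ from \eqref{hdef} is again a smooth diffeomorphism. The center component of $g$ is then treated through its Fourier coefficients. A foliation has {\em uniformly $\Ci$} leaves if they admit local parametrizations depending continuously on the point in the $\Ci$ topology, and uniform smoothness of a function along the leaves has the analogous meaning.

We begin with standard reductions, as in \cite{GKS}. The linear part of $g$ commutes with $L$, and $L-\Id$ is invertible by ergodicity. Composing $g$ with an affine map, we may thus assume that $g=\Id+G$ with $G$ periodic and that $g\circ f=L\circ g$ on $\R^d$. Then \eqref{hdef} gives $g_s=h_s$ and $g_u=h_u$. By Lemma \ref{homeo}, whose proof did not use smoothness of $\w^c$, the map $g$ sends leaves of $\w^c$ into leaves of $W^c$. It preserves asymptotic orbits, so the same holds for the stable and unstable foliations. By invariance of domain, the images of leaves partition each linear leaf into open sets. Hence in all three cases $g$ maps leaves onto leaves.

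If an ergodic measure for $f$ has $j$ negative Lyapunov exponents, then by the stable manifold theorem \cite{Ru} there is a $j$-dimensional disc whose forward images shrink to points. Since $g$ embeds this disc in a leaf of $W^s$, we get $j\le\dim E^s$. The same applies to $f^{-1}$, so all center exponents vanish. The uniform growth rate of a continuous subadditive sequence is the supremum of its growth rates over ergodic measures \cite{Schr}. Therefore, for every $\e>0$,
\begin{equation}\label{subexp}
\|Df^m|_{\E^c}\|\le C_\e\,e^{\e|m|},\qquad m\in\Z .
\end{equation}
In particular, $f$ is $\ell$-normally hyperbolic to $\w^c$ for every $\ell$, and so $\w^{cs}$ and $\w^{cu}$, like $\w^s$ and $\w^u$, have uniformly $\Ci$ leaves \cite[Section 6]{HPS}.

\subsection{Smoothness along the stable and unstable leaves}

\begin{proposition}\label{leafwise}
The conjugacy $g$ is uniformly $\Ci$ along $\w^s$ and $\w^u$.
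\end{proposition}

\begin{proof}
By symmetry it suffices to consider $\w^s$. Its leaves are graphs over $E^s$. Let $B$ be the closed unit ball of $E^s$, and define $\sigma_x:B\to\w^s(x)$ by $(\sigma_x(t)-x)_s=t$. Then $f\circ\sigma_x=\sigma_{fx}\circ T_x$, where the maps $T_x:B\to B$ fix $0$ and are bounded in every $C^\ell$. As $f\to L$, the numbers $\nu=\sup|DT_x|$ and $a=\sup|Df^{-1}|$ tend to $\rho^s_{\max}$ and $1/\rho^s_{\min}$. Since $r>r(L)$, we may assume that
$$
\theta=a\,\nu^r<1 .
$$

Let $\tau_v(x)=g^{-1}(g(x)+v)$ and $p_{v,x}=\tau_v\circ\sigma_x$. The family $\U$ of all maps $p_{v,x}-p_{v,x}(0)$ is bounded and equicontinuous. For $v\in E^c$, the map $\tau_v$ preserves each center leaf and permutes the stable leaves. So its restriction to a stable leaf is a holonomy of the $C^r$ foliation $\w^c$ inside $\w^{cs}$. Hence the members of $\U$ with $v\in E^c$ and $|v|\le R$ are bounded in $C^r$ for each $R$.

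Fix $v\in E^c$ and $x$, and write $p_i=p_{L^iv,\,f^ix}$ and $T_i=T_{f^ix}$. The relation $\tau_v=f^{-1}\circ\tau_{Lv}\circ f$ gives
$$
p_i=f^{-1}\circ p_{i+1}\circ T_i .
$$
We approximate $p_0$ in the manner of Sternberg \cite{St}. Given $n$, let $q_0$ be the Taylor polynomial of $p_n$ at $0$ of degree $\lfloor r\rfloor$, and put
$$
q_j=f^{-1}\circ q_{j-1}\circ T_{n-j},\qquad j=1,\dots,n .
$$
Since $|L^nv|=|v|$, there is $C_v$ independent of $n$ which bounds the non-constant coefficients of $q_0$ and satisfies $|q_0(t)-p_n(t)|\le C_v|t|^r$. Therefore, in the supremum norm,
\begin{equation}\label{approx}
\|q_j-p_{n-j}\|\le a^j\,C_v\,\nu^{jr}=C_v\,\theta^j .
\end{equation}

Let $\ell>r$ be an integer. Lemma \ref{chain} gives
$$
\|D^\ell q_{j+1}\|\le a\nu^\ell\,\|D^\ell q_j\|+C\,\|Q(q_j)\| .
$$
Choose $\e$ with $a\nu^\ell+C\e\le\theta$. By \eqref{approx}, there is $j_0$ independent of $n$ such that Lemma \ref{absorb} applies to $q_j-p_{n-j}(0)$ for $j\ge j_0$. Thus
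$$
\|D^\ell q_{j+1}\|\le\theta\,\|D^\ell q_j\|+CC_\e\quad\text{for }j_0\le j<n,
$$
where $CC_\e$ is independent of $v$ and $x$. As $\|D^\ell q_{j_0}\|$ is bounded in $n$, we get $\limsup_n\|D^\ell q_n\|\le CC_\e/(1-\theta)$. By \eqref{approx}, $q_n\to p_0$ uniformly. So $p_{v,x}$ is $\Ci$, and its derivatives of each positive order are bounded independently of $v\in E^c$ and $x$.

The same bounds, up to a constant, hold for $(G-G\circ\tau_v)\circ\sigma_x=p_{v,x}-\sigma_x-v$. As in Section \ref{average}, we extend them to all $v\in\T^d$ by density and integrate in $v$. We conclude that $G\circ\sigma_x$ is bounded in every $C^\ell$. Being continuous in $x$ in $C^0$, it is continuous in $\Ci$.
\end{proof}

\subsection{Smoothness of the stable and unstable components}
Journ\'e's lemma \cite{J} states that a function is $\Ci$ if it is uniformly $\Ci$ along two transverse foliations with uniformly $\Ci$ leaves. Since $h_s=g_s$ is uniformly $\Ci$ along $\w^s$ and constant along $\w^{cu}$, it is $\Ci$.

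For $v\in E^c$ we have $h_s\circ\tau_v=h_s$, and $\tau_v$ restricts to diffeomorphisms between stable leaves. So the closed set on which $Dh_s|_{\E^s}$ is singular is invariant under these $\tau_v$, whose orbits are dense. This set is not all of $\T^d$, by Sard's theorem, since $h_s$ maps each stable leaf onto $E^s$. Hence it is empty. The same arguments apply to $h_u$. Thus $h$ is $\Ci$ and the kernel of $Dh$ lies in $\E^c$, on which $Dh_c$ is injective by (c). We conclude that $h$ is a $\Ci$ diffeomorphism.

\subsection{Smoothness of the center component}
As in \cite{FKSp13,GKS}, we play exponential mixing against subexponential growth. We replace $f$ by $h\circ f\circ h^{-1}$ and $g$ by $g\circ h^{-1}$. Then $G=g-\Id$ and $w_m=f^m-L^m$ take values in $E^c$, and the conjugacy equation reads
\begin{equation}\label{Geq}
L^mG=w_m+G\circ f^m,\qquad m\in\Z .
\end{equation}
We estimate the Fourier coefficients of the two terms on the right at a frequency $\xi$ with $|\xi|\ge2$.

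The bundle $\E^{cs}$ is now $E^{cs}=E^c\oplus E^s$, and by \eqref{subexp} the norm of $Df^m|_{E^{cs}}$ grows subexponentially as $m\to+\infty$. The $\ell$th derivative $S_m$ of $f^m$ along $E^{cs}$ takes values in $E^{cs}$. It satisfies $S_{m+1}=(Df\circ f^m)\,S_m+R_m$, where $R_m$ is a polynomial with bounded coefficients in the lower derivatives along $E^{cs}$. By induction on $\ell$, all these derivatives grow subexponentially. The same holds along $E^c\oplus E^u$ as $m\to-\infty$. Choose a basis vector $e$ with $|\langle\xi,e\rangle|\ge|\xi|/\sqrt d$. Take $m>0$ if $e\in E^{cs}$, and $m<0$ otherwise. Integrating by parts $\ell$ times in the direction $e$, we get
\begin{equation}\label{first}
|\widehat{w_m}(\xi)|\le C_{\ell,\e}\,e^{\e|m|}\,|\xi|^{-\ell}\quad\text{for every }\e>0 .
\end{equation}

For the second term, let $\alpha$ be a H\"older exponent of $g$ and $g^{-1}$. Ergodic toral automorphisms are exponentially mixing \cite[Theorem 6]{L}, \cite[Theorem 1.1]{GoSp}: there is $\rho\in(0,1)$ such that
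$$
\Big|\int (K\circ L^m)\,\varphi\,dx\Big|\le C\rho^{|m|}\,\|K\|_{C^\alpha}\|\varphi\|_{C^\alpha}\quad\text{whenever }\int K\,dx=0 .
$$
Let $K$ be $G\circ g^{-1}$ minus its mean. Up to an additive constant, $G(f^mx)$ equals $K(L^mx+L^mG(x))$. Given $0<b<1$, take a partition of unity on $\T^d$ by $O(b^{-d})$ functions $\varphi_i$ with $\|\varphi_i\|_{C^1}\le C/b$, each supported within distance $b$ of a point $x_i$. Since $L$ is an isometry on $E^c$, replacing $G(x)$ by $G(x_i)$ on the support of $\varphi_i$ changes $K(L^mx+L^mG(x))$ by $O(b^{\alpha^2})$. We apply mixing to the resulting translate of $K$ and to $\varphi_i(x)e^{-2\pi \sqrt{-1}\langle\xi,x\rangle}$, and sum over $i$. With $b=\rho^{|m|/(2d+2)}$ this gives
\begin{equation}\label{second}
|\widehat{G\circ f^m}(\xi)|\le Cb^{\alpha^2}+Cb^{-d-1}\rho^{|m|}|\xi|\le C'\kappa^{|m|}|\xi|
\end{equation}
for some fixed $\kappa\in(0,1)$.

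Given $\ell$, choose $N$ with $\kappa^N\le e^{-\ell}$, and take $\e=1/N$ and $|m|=\lceil N\log|\xi|\rceil$. Since $L^m$ is an isometry on $E^c$, equations \eqref{Geq}--\eqref{second} yield $|\widehat G(\xi)|\le C_\ell|\xi|^{1-\ell}$. Hence $g$ is $\Ci$.

Finally, let $J=|\det Dg|$, so that $J=(J\circ f^m)\,|\det Df^m|$. Since $f$ acts as $L$ on $\R^d/E^c$, the factor $|\det Df^m|$ equals $|\det(Df^m|_{E^c})|$ and grows subexponentially. Suppose that $J(x)=0$. Then $J(f^mx)=0$ for all $m$. For $y\in\w^s(x)$ the values $J(f^my)$ therefore decay exponentially, which forces $J(y)=0$. The stable leaves of an ergodic automorphism are dense, and hence so are those of $f$. Thus $J\equiv0$, contrary to Sard's theorem. So $g$ is a diffeomorphism, and Theorem \ref{conj} is proved. \qed

\end{document}
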